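\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mideal}{\mathfrak{m}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[On the $\tilde g$-vector of a triangulated manifold]{On the $\tilde g$-vector of a triangulated manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai and Nevo proved that if the vertex links of a connected orientable homology manifold have the weak Lefschetz property, then its $\tilde g$-vector is an $M$-vector, and the vanishing of an entry below the middle degree forces the links to be stacked. We give a short proof from textbook facts on Stanley--Reisner rings. It includes a proof of the generalized lower bound theorem for spheres with the weak Lefschetz property, works in every characteristic, and needs neither connectedness nor orientability.
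\end{abstract}

\maketitle

\section{Introduction}

The $\tilde g$-vector of a triangulated manifold is its $g$-vector corrected by Betti numbers. Murai and Nevo \cite{MN2} introduced it to study a conjecture of Bagchi and Datta \cite{BD}, which extends the generalized lower bound conjecture of McMullen and Walkup \cite{MW} from polytopes to manifolds. Their main result on this vector, \cite[Theorem 5.4]{MN2}, applies to connected orientable homology $(d-1)$-manifolds whose vertex links have the weak Lefschetz property. It says that $\tilde g$ is the Hilbert function of a quotient of the Stanley--Reisner ring, and that $\tilde g_r=0$ with $r<\frac d2$ makes every vertex link $(r-1)$-stacked. Our aim is to prove this theorem with as little machinery as possible.

We work over an infinite field $\kk$ and write $\beta_i(\Delta)=\dim_\kk\widetilde H_i(\Delta;\kk)$. The \emph{star} and the \emph{link} of a face $F$ of a simplicial complex $\Delta$ are
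$$\st_\Delta(F)=\{G: F\cup G\in\Delta\},\qquad \lk_\Delta(F)=\{G\in\st_\Delta(F): F\cap G=\emptyset\}.$$
An $e$-dimensional complex is a \emph{homology $e$-sphere} if the link of each face $F$, including $\emptyset$, has the $\kk$-homology of $S^{e-\#F}$. A pure complex whose vertex links are homology spheres is a \emph{homology manifold without boundary}. A pure $e$-dimensional complex $\Sigma$ is a \emph{homology $e$-manifold with boundary} if
\begin{itemize}
\item[(i)] the link of each nonempty face $F$ is acyclic or has the homology of $S^{e-\#F}$, and
\item[(ii)] the faces with acyclic link, together with $\emptyset$, form a homology $(e-1)$-manifold without boundary, denoted $\partial\Sigma$.
\end{itemize}
If every face of $\Sigma$ of dimension $\le e-r$ lies in $\partial\Sigma$, then both $\Sigma$ and $\partial\Sigma$ are called \emph{$(r-1)$-stacked}. A homology manifold without boundary is \emph{locally $(r-1)$-stacked} if each of its vertex links is $(r-1)$-stacked.

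The proof in \cite{MN2} is an argument by Matlis duality. It rests on Schenzel's formula \cite{Sc}, Novik's symmetry of the $h''$-vector \cite{No}, Poincar\'e duality, the Gorenstein theorem of Novik and Swartz \cite{NS1}, and two results of Swartz \cite{Sw}. For stackedness it also invokes the generalized lower bound theorem for spheres, proved in \cite{MN1} with generic initial ideals and Green's crystallization principle. We use none of these results. Two short arguments take their place.

\begin{itemize}
\item[(a)] \emph{Stacked spheres.} Let $\Gamma$ be a homology $(e-1)$-sphere with the weak Lefschetz property and $g_r(\Gamma)=0$, where $r\le\frac e2$. Present $\kk[\Gamma]$ over a polynomial ring in $e+1$ variables. The relations have such high degree that the ring structure lifts to the free module of generators. This free module is the Stanley--Reisner ring of a stacked ball bounded by $\Gamma$ (Proposition \ref{spheres}).
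\item[(b)] \emph{The $\tilde g$-vector.} For a homology $(d-1)$-manifold $\Delta$, one long exact sequence computes the Koszul homology of $\kk[\Delta]$ on $d+1$ generic linear forms in degrees $\le\frac d2$. It produces the required ideal, and the formula for $\tilde g$ appears as an Euler characteristic (Proposition \ref{key}).
\end{itemize}
Together they give the theorem of Murai and Nevo, without connectedness or orientability (Theorem \ref{main}).

Several of the ideas have earlier sources. The complex of stars used in (b) is Adiprasito's \emph{partition complex} \cite{Ad2}. Adiprasito and Yashfe \cite{AY} combine it with a Koszul complex to reprove Schenzel's formula and Poincar\'e duality for face rings. The closest argument to (b) is that of Novik and Zheng \cite[Appendix]{NZ}, who use the Koszul complex on all $d+1$ forms to decompose affine stresses of spheres. We apply this construction in the presence of homology, and observe that only the stars of vertices need a Lefschetz hypothesis. In (a), the lifting is in the spirit of Mourrain's criterion by commuting multiplication operators \cite{Mo}, and the idea of recognizing the ball from its canonical module comes from \cite[Section 5]{MN1}. Another proof of the generalized lower bound theorem for polytopes, by propagation of stresses, is in \cite{Ad1}.

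The inequality $\tilde g_r\ge0$ is due to Novik and Swartz \cite{NS2} in the orientable case. Murai and Novik \cite[Theorem 1.5]{MNo} removed orientability from this inequality and from the statement on stacked links. They use $\mu$-numbers, bounds on graded Betti numbers and the theorem of \cite{MN1}, and their result does not include the $M$-vector property.

Section 2 lists the standard facts that we use. Section 3 carries out (a). Section 4 carries out (b) and proves the theorem.

\section{Koszul homology and canonical modules}

The facts in this section can be found in \cite[Section 1.6 and Chapters 3 and 5]{BH}. Let $S=\kk[x_1,\dots,x_n]$ and $\mideal=(x_1,\dots,x_n)$. For a simplicial complex $\Gamma$ on $[n]$, let $I_\Gamma$ be the ideal generated by the squarefree monomials of its non-faces, and let $\kk[\Gamma]=S/I_\Gamma$. If $\dim\Gamma=e-1$, the Hilbert series of $\kk[\Gamma]$ is $\sum_j h_j(\Gamma)t^j/(1-t)^e$. We put $g_j=h_j-h_{j-1}$, with $h_{-1}=0$. A \emph{linear system of parameters} (l.s.o.p.) is a sequence $\Theta$ of $e$ linear forms such that $R=\kk[\Gamma]/(\Theta)$ is finite dimensional.

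A homology $(e-1)$-sphere $\Gamma$ has the \emph{weak Lefschetz property} (WLP) if, for some l.s.o.p.\ $\Theta$ and some linear form $w$, the map $\times w:R_{j-1}\to R_j$ is injective for $j\le\frac{e+1}2$ and surjective for $j\ge\frac{e+1}2$.

\subsection*{Koszul homology}
For a sequence $\Psi$ of $e+1$ linear forms, let $K(\Psi)$ be its Koszul complex over $S$. Its $q$th term is $S(-q)^{\binom{e+1}q}$. Write $H_q(\Psi;X)=H_q(K(\Psi)\otimes_SX)$, so that $H_0(\Psi;X)=X/\Psi X$. Taking the Euler characteristic multiplies the Hilbert series by $(1-t)^{e+1}$. Hence every $(e-1)$-dimensional complex $\Gamma$ satisfies
\begin{equation}\label{euler}
g_j(\Gamma)=\sum_{q\ge0}(-1)^q\dim_\kk H_q(\Psi;\kk[\Gamma])_j .
\end{equation}
If $\kk[\Gamma]$ is Cohen--Macaulay and $\Psi=(\Theta,w)$ with $\Theta$ an l.s.o.p., then $\Theta$ is a regular sequence. In this case
\begin{equation}\label{cm}
\begin{aligned}
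H_1(\Psi;\kk[\Gamma])_j&\cong\ker(\times w:R_{j-1}\to R_j),\\
H_q(\Psi;\kk[\Gamma])&=0\quad\text{for }q\ge2.
\end{aligned}
\end{equation}

\subsection*{Canonical modules}
Let $X$ be a graded Cohen--Macaulay $S$-module of Krull dimension $c$. Its only nonzero local cohomology module is $H^c_\mideal(X)$, whose graded $\kk$-dual is the \emph{canonical module} $\omega_X$. If $X$ is $\ZZ^n$-graded, so is $\omega_X$.

Suppose that $P=\kk[y_1,\dots,y_c]$ acts on a graded $S$-module $X$ through $c$ linear forms, and that $X$ is nonzero and free of finite rank over $P$. Then $X$ is Cohen--Macaulay of dimension $c$, and its local cohomology can be computed over $P$. Thus, as graded $P$-modules,
\begin{equation}\label{free}
X\cong\bigoplus_iP(-b_i)\quad\Longrightarrow\quad\omega_X\cong\bigoplus_iP(b_i-c).
\end{equation}

For $F\subset[n]$, we write $X_F$ for the component of $X$ in the multidegree of $\prod_{i\in F}x_i$.

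\begin{lemma}[Reisner, Hochster, Stanley]\label{standard}
Let $\Gamma$ be a simplicial complex of dimension $e-1$.
\begin{itemize}
\item[(i)] $\kk[\Gamma]$ is Cohen--Macaulay if and only if $\beta_i(\lk_\Gamma(F))=0$ for all $F\in\Gamma$ and $i\ne e-1-\#F$. In this case $\Gamma$ is pure, and
$$\beta_{e-1-\#F}(\lk_\Gamma(F))=\dim_\kk(\omega_{\kk[\Gamma]})_F\quad\text{for all }F\in\Gamma.$$
\item[(ii)] If $\Gamma$ is a homology sphere, then $\omega_{\kk[\Gamma]}\cong\kk[\Gamma]$ as $\ZZ^n$-graded modules. Moreover, for every l.s.o.p., the multiplication $R_j\times R_{e-j}\to R_e\cong\kk$ is a perfect pairing.
\end{itemize}
\end{lemma}

\section{Stacked spheres}

In this section we prove the following statement. In characteristic zero it is \cite[Theorem 5.3]{MN1}.

\begin{proposition}\label{spheres}
Let $\Gamma$ be a homology $(e-1)$-sphere with the WLP. If $g_r(\Gamma)=0$ for some $1\le r\le\frac e2$, then $\Gamma$ is $(r-1)$-stacked.
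\end{proposition}

Let $\Sigma\supset\Gamma$ be the complex whose ideal $I_\Sigma$ is generated by the elements of $I_\Gamma$ of degree $\le r$. We will show that $\Sigma$ is $(r-1)$-stacked with boundary $\Gamma$.

\subsection*{A free presentation}
Put $A=\kk[\Gamma]$ and choose $\Psi=(\Theta,w)=(\psi_1,\dots,\psi_{e+1})$ as in the definition of the WLP. Let $P=\kk[y_1,\dots,y_{e+1}]$ act on all $S$-modules by $y_i\mapsto\psi_i$. Then $A$ is finitely generated over $P$, and $\Tor^P_q(\kk,A)=H_q(\Psi;A)$.

By \eqref{euler}, \eqref{cm} and the WLP, $\dim_\kk(A/\Psi A)_r=g_r(\Gamma)=0$. So $A/\Psi A$ has a homogeneous basis whose degrees $a_1,\dots,a_s$ are at most $r-1$. By Lemma \ref{standard}(ii), the kernel of $\times w:R_{j-1}\to R_j$ is dual to $(R/wR)_{e+1-j}=(A/\Psi A)_{e+1-j}$. Hence, by \eqref{cm}, the minimal free resolution of $A$ over $P$ is
\begin{equation}\label{res}
0\longrightarrow M\longrightarrow N\stackrel{\pi}{\longrightarrow}A\longrightarrow0,
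\end{equation}
where $N=\bigoplus_iP(-a_i)$ and $M\cong\bigoplus_iP(a_i-e-1)$. In particular,
\begin{equation}\label{gap}
M_j=0\quad\text{for }j\le e-r+1.
\end{equation}
This range includes all $j\le r+1$, because $r\le\frac e2$.

\begin{lemma}\label{lift}
The $P$-module structure of $N$ comes from a graded $S$-module structure for which $\pi$ is $S$-linear.
\end{lemma}

\begin{proof}
Since $N$ is free, there are $P$-linear maps $X_1,\dots,X_n:N\to N$ of degree one with $\pi X_k=x_k\pi$. Write $\psi_i=\sum_kc_{ik}x_k$. The $P$-linear maps
$$X_kX_l-X_lX_k\qquad\text{and}\qquad y_i-\sum_kc_{ik}X_k$$
take values in $M$ and raise degrees by at most two. The generators of $N$ have degree $\le r-1$, so these maps are zero by \eqref{gap}. We can therefore let $x_k$ act as $X_k$.
\end{proof}

The next lemma will be applied twice, to \eqref{res} and to its dual.

\begin{lemma}\label{recognize}
Let $L$ be a graded $S$-module which is free over $P$ with a basis in degrees $\le r-1$. Let $\rho:L\to A$ be a degree-preserving $S$-linear map which is bijective in degrees $\le r$, and let $u\in L_0$ satisfy $\rho(u)=1$. Then $f\mapsto fu$ defines an isomorphism $\sigma:\kk[\Sigma]\to L$.
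\end{lemma}

\begin{proof}
The generators of $I_\Sigma$ have degree $\le r$ and vanish in $A$. Thus they annihilate $u$, and $\sigma$ is well defined. The composite $\rho\sigma$ is the natural map $\kk[\Sigma]\to A$, which is bijective in degrees $\le r$. So $\sigma$ is bijective in these degrees as well.

The algebra $\kk[\Sigma]/(\Psi)$ agrees with $A/\Psi A$ in degree $r$, so it vanishes in degrees $\ge r$. By hypothesis $L/\Psi L$ does too. Hence $\sigma$ is an isomorphism modulo $\Psi$. By Nakayama's lemma, the preimages of a homogeneous $P$-basis of $L$ generate $\kk[\Sigma]$ over $P$. They are independent over $P$ because their images are, so $\sigma$ maps a basis to a basis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spheres}]
By \eqref{gap} and the two lemmas, we may identify $N$ with $\kk[\Sigma]$ and $\pi$ with the natural surjection. Then $M=I_\Gamma/I_\Sigma$, and \eqref{res} is a sequence of $\ZZ^n$-graded $S$-modules. Being free over $P$, both $M$ and $N$ are Cohen--Macaulay of dimension $e+1$. By Lemma \ref{standard}(i), $\Sigma$ is pure of dimension $e$, and $\lk_\Sigma(F)$ can have homology only in dimension $e-\#F$.

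To find this homology, dualize the local cohomology sequence of \eqref{res} and use $\omega_A\cong A$. This gives a $\ZZ^n$-graded exact sequence
$$0\longrightarrow\omega_N\longrightarrow\omega_M\stackrel{\rho}{\longrightarrow}A\longrightarrow0.$$
By \eqref{free}, $\omega_N\cong M$ and $\omega_M\cong N$ as graded $P$-modules. So $\rho$ satisfies the hypotheses of Lemma \ref{recognize}, again by \eqref{gap}. The element $u$ has multidegree zero, since $\rho$ is $\ZZ^n$-graded and bijective in total degree zero. Thus $\omega_M\cong\kk[\Sigma]$ as $\ZZ^n$-graded modules. For $F\in\Sigma$, Lemma \ref{standard}(i) now yields
$$\beta_{e-\#F}(\lk_\Sigma(F))=\dim_\kk\kk[\Sigma]_F-\dim_\kk A_F=
\begin{cases}0&\text{if }F\in\Gamma,\\1&\text{if }F\notin\Gamma.\end{cases}$$
Hence $\Sigma$ is an acyclic homology $e$-manifold with $\partial\Sigma=\Gamma$. Finally, \eqref{gap} says that every face of $\Sigma$ with at most $e-r+1$ vertices lies in $\Gamma$.
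\end{proof}

\section{The $\tilde g$-vector}

For a $(d-1)$-dimensional simplicial complex $\Delta$ and $0\le j\le\frac d2$, set
$$\tilde g_j(\Delta)=g_j(\Delta)-\binom{d+1}j\sum_{k=1}^j(-1)^{j-k}\beta_{k-1}(\Delta).$$
An \emph{$M$-vector} is an initial segment of the Hilbert function of a standard graded $\kk$-algebra.

\begin{theorem}\label{main}
Let $\Delta$ be a homology $(d-1)$-manifold without boundary on $[n]$ whose vertex links have the WLP. Let $\Psi=(\theta_1,\dots,\theta_d,w)$ be any sequence of linear forms, and let $R'=\kk[\Delta]/(\Psi)$.
\begin{itemize}
\item[(i)] $R'$ has a homogeneous ideal $J$ with $\dim_\kk(R'/J)_j=\tilde g_j(\Delta)$ for all $j\le\frac d2$. In particular, $\tilde g(\Delta)$ is an $M$-vector.
\item[(ii)] If $\tilde g_r(\Delta)=0$ for some $r<\frac d2$, then $\Delta$ is locally $(r-1)$-stacked.
\end{itemize}
\end{theorem}

In \cite[Theorem 5.4]{MN2}, $\Delta$ is connected and orientable, and $\Psi$ consists of an l.s.o.p.\ and a linear form provided by Swartz's surjectivity theorem. Every such choice is covered by Theorem \ref{main}.

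We keep $\Delta$ as in the theorem and write $\st(F)$ for $\st_\Delta(F)$. Call a sequence $\Psi$ of $d+1$ linear forms \emph{good} if, for all $F\in\Delta$,
\begin{equation}\label{good}
H_q(\Psi;\kk[\st(F)])_j=0\quad\text{whenever }1\le\#F\le q\text{ and }j\le\tfrac d2.
\end{equation}

\begin{lemma}\label{generic}
There is a nonzero polynomial $\varphi$ over $\kk$ in the coefficients of $\Psi$ such that, over any extension field of $\kk$, every $\Psi$ with $\varphi(\Psi)\ne0$ is good.
\end{lemma}

\begin{proof}
There are finitely many nontrivial conditions in \eqref{good}. Each says that the ranks of two consecutive Koszul differentials have the largest possible sum. If it holds for one $\Psi$, then it holds wherever two suitable minors are nonzero. So it is enough to satisfy each condition separately, and to take for $\varphi$ the product of the resulting minors.

For $F\neq\emptyset$, the ring $\kk[\st(F)]$ is a polynomial ring over $\kk[\lk_\Delta(F)]$, and it is Cohen--Macaulay of dimension $d$ by Lemma \ref{standard}(i). By \eqref{cm}, a condition with $q\ge2$ holds whenever $\Psi$ begins with an l.s.o.p.\ of this ring. If $q=1$, then $F=\{v\}$ is a vertex. Let $\Psi$ consist of $x_v$ followed by the $d$ forms given by the WLP of the $(d-2)$-sphere $\lk_\Delta(v)$. Since $\kk[\st(v)]/(x_v)=\kk[\lk_\Delta(v)]$, the kernel in \eqref{cm} is zero for $j\le\frac d2$.
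\end{proof}

Recall that $\Soc(R')=\{f\in R':\mideal f=0\}$.

\begin{proposition}\label{key}
If $\Psi$ is good, then $R'$ has a homogeneous ideal $J\subset\Soc(R')$ such that
\begin{itemize}
\item[(i)] $\dim_\kk J_j=\binom{d+1}j\beta_{j-1}(\Delta)$ and $\dim_\kk(R'/J)_j=\tilde g_j(\Delta)$ for $j\le\frac d2$;
\item[(ii)] $J$ maps to zero in $\kk[\st(v)]/(\Psi)$ for every vertex $v$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the partition complex $C=(C^0\to C^1\to\cdots\to C^d)$, where
$$C^k=\bigoplus_{F\in\Delta,\ \#F=k}\kk[\st(F)].$$
Its differential consists of the natural surjections $\kk[\st(F)]\to\kk[\st(F\cup\{v\})]$, with the signs of the simplicial coboundary. Note that $C^0=\kk[\Delta]$.

A monomial with support $G\in\Delta$ is nonzero in $\kk[\st(F)]$ exactly when $F\in\st(G)$. So the part of $C$ in its multidegree is the augmented cochain complex of $\st(G)$. For $G\ne\emptyset$ this star is a cone, and therefore $\mideal C$ is exact. The case $G=\emptyset$ shows that $\overline C=C/\mideal C$ has cohomology $H^k(\overline C)=\widetilde H^{k-1}(\Delta;\kk)$.

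Let $K=K(\Psi)$, and let $T$ be the total complex of $K\otimes_SC$, with
$$T_p=\bigoplus_{k\ge0}K_{p+k}\otimes_SC^k.$$
Since $K$ is a bounded complex of free modules, $K\otimes_S\mideal C$ is exact. So $T$ has the same homology modules as $K\otimes_S\overline C$. In the latter complex the Koszul differential is zero, and the part of degree $j$ is $K_j\otimes_S\overline C$, a sum of $\binom{d+1}j$ copies of $\overline C$. Hence
\begin{equation}\label{total}
\mideal H_p(T)=0\qquad\text{and}\qquad\dim_\kk H_p(T)_j=\binom{d+1}j\beta_{j-p-1}(\Delta).
\end{equation}

The terms with $k\ge1$ form a subcomplex $T'\subset T$, with $T/T'=K\otimes_S\kk[\Delta]$. Filter $T'$ by $k$. The $k$th quotient has $p$th homology $H_{p+k}(\Psi;C^k)$. By \eqref{good}, it follows that $H_p(T')_j=0$ for $p\ge0$ and $j\le\frac d2$. For such $j$, the exact sequence
$$H_p(T')_j\longrightarrow H_p(T)_j\longrightarrow H_p(\Psi;\kk[\Delta])_j\longrightarrow H_{p-1}(T')_j$$
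shows that the middle map is injective for $p=0$ and bijective for $p\ge1$.

Define $J$ to be the image of $H_0(T)\to H_0(\Psi;\kk[\Delta])=R'$. By \eqref{total}, $J$ lies in the socle and has the stated dimensions. Moreover, for $j\le\frac d2$, formula \eqref{euler} becomes
$$g_j(\Delta)=\dim_\kk(R'/J)_j+\binom{d+1}j\sum_{p\ge0}(-1)^p\beta_{j-p-1}(\Delta).$$
As $\beta_{-1}(\Delta)=0$, this proves (i).

An element of $J$ is the class of $z_0$ for some cycle $\sum_kz_k\in T_0$, where $z_k\in K_k\otimes_SC^k$. The cycle condition says that the image of $z_0$ in $C^1$ is, up to sign, the Koszul boundary of $z_1$. So this image lies in $\Psi C^1$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) For good $\Psi$ this is Proposition \ref{key}. The general case follows by taking a flat limit. Since $\kk$ is infinite, we can choose $\Psi'$ with $\varphi(\Psi')\ne0$. The sequence $\Psi_t=(1-t)\Psi+t\Psi'$ is good over $\kk(t)$, because the polynomial $\varphi(\Psi_t)$ is nonzero at $t=1$. Extending the field does not change Betti numbers. So Proposition \ref{key} gives a graded quotient $Q$ of $\kk(t)[\Delta]/(\Psi_t)$ with $\dim_{\kk(t)}Q_j=\tilde g_j(\Delta)$ for $j\le\frac d2$.

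Let $B$ be the image of $S[t]$ in $Q$. Each $B_j$ is a finitely generated torsion-free $\kk[t]$-module spanning $Q_j$, so it is free of rank $\dim_{\kk(t)}Q_j$. Thus $B/tB$ has the same Hilbert function as $Q$. It is a graded quotient of $S$ in which $I_\Delta$ and $\Psi$ vanish, so it has the form $R'/J$.

(ii) This statement does not involve $\Psi$, so we may take $\Psi$ good and $J$ as in Proposition \ref{key}. We have $r\ge1$ since $\tilde g_0=1$. For each vertex $v$, the ring $\kk[\st(v)]/(\Psi)$ is a quotient of $R'/J$, and hence vanishes in degree $r$. By \eqref{good}, the higher Koszul homology of $\kk[\st(v)]$ vanishes in degree $r$ too. So $g_r(\st(v))=0$ by \eqref{euler}. A cone has the same $h$-numbers as its base, so $g_r(\lk_\Delta(v))=0$. Since $r\le\frac{d-1}2$, Proposition \ref{spheres} with $e=d-1$ shows that $\lk_\Delta(v)$ is $(r-1)$-stacked.
\end{proof}

We close with a by-product of the proof.

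\begin{remark}
Murai and Nevo conjectured \cite[Conjecture 5.9]{MN2} that, in the setting of their theorem,
$$\dim_\kk\Soc(R')_j\ge\binom{d+1}j\beta_{j-1}(\Delta)\quad\text{for }j\le\tfrac d2.$$
Lemma \ref{generic} and Proposition \ref{key} prove this for generic $\Psi$, whether or not $\Delta$ is orientable. We make no claim about the socle for special $\Psi$.
\end{remark}

\end{document}
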